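# A short proof of the large deviation theorem for Riesz potentials of additive stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bass, Chen and Rosen on the upper tail of the Riesz potential of an additive stable process, for the full range of parameters. The hard part is the sharp upper bound. We obtain it from Taylor's formula for an $L^p$ norm and a one-step recursion, without periodization, discretization or a compactness argument. As a supplement, we prove their conjecture that the spatial supremum of the potential has the same logarithmic tail for every stable index.

## 1. Introduction

Fix integers $d,p\ge1$ and real numbers $0<\beta\le2$ and $0<\sigma<\min\{p\beta,d\}$. Let $X,X_1,\dots,X_p$ be independent symmetric stable processes in $\mathbb R^d$ with $\mathbb Ee^{i\lambda\cdot X(t)}=e^{-t|\lambda|^\beta}$. Put
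$$
\zeta_t(z)=\int_{[0,t]^p}|X_1(s_1)+\dots+X_p(s_p)-z|^{-\sigma}\,ds,\qquad \zeta_t=\zeta_t(0),\qquad \zeta_t^*=\sup_{z\in\mathbb R^d}\zeta_t(z).
$$
Let
$$
Q(\lambda)=\frac1{1+|\lambda|^\beta},\qquad 
\varphi(\lambda)=\frac{\Gamma(\frac{d-\sigma}2)}{\pi^{d/2}\,2^{\sigma}\,\Gamma(\frac\sigma2)}\,|\lambda|^{\sigma-d}.
$$
For real $g\in L^2(\mathbb R^d)$ define
$$
H_g(\lambda)=\int(\sqrt Q\,g)(\lambda+\gamma)\,(\sqrt Q\,g)(\gamma)\,d\gamma,
\qquad\text{and set}\qquad 
\rho=\sup_{\|g\|_2=1}\int H_g(\lambda)^p\,\varphi(\lambda)\,d\lambda .
$$

**Theorem 1** (Bass–Chen–Rosen [1, Theorem 1.2]). *We have $0<\rho<\infty$ and*
$$
\lim_{u\to\infty}u^{-\beta/\sigma}\log\mathbb P(\zeta_1\ge u)
=-\frac\sigma\beta\Big(\frac{p\beta-\sigma}{p\beta}\Big)^{(p\beta-\sigma)/\sigma}\rho^{-\beta/\sigma}.
$$

### Previous work

The only proof of Theorem 1 that I know is the one in [1]. It first derives a moment formula at independent exponential times, using Sobolev-type inequalities. Its upper bound then has four stages:

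1. The kernel is smoothed twice.
2. The problem is folded onto a torus.
3. A lattice theorem of Chen [2, Theorem 4.1] is applied. Its proof uses the method of types, Sanov's theorem, Varadhan's lemma and a compactness argument.
4. The lattice variational problem is compared with $\rho$ as the torus grows.

Chen and Rosen [4] treat the analogous functional of a single process. For the related intersection local times, the lack of compactness is usually handled by folding onto a torus (see [3]). An alternative is the compactification of Mukherjee and Varadhan [6], recently extended by Park [7].

### What is new

The main contribution is the proof of the upper bound. After one frequency cutoff, $\zeta_t$ is at most a product of $p$ independent copies of $\|L_t\|$. Here $L_t$ is the Fourier transform of the occupation measure of $X$, and $\|\cdot\|$ is an $L^p$ norm.

Each linear functional of $L_t$ is easy to estimate sharply (Lemma 4). The difficulty is that the norm is a supremum over a non-compact family of such functionals. We avoid the supremum. On each block of time we use just one functional, the derivative of the norm at the current value of $L_t$. It is known at the start of the block, so the linear estimate applies conditionally (Lemma 5). These two lemmas replace stages 2–4, including the theorem imported from [2].

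We also choose a cutoff that is positive both in space and in frequency. The moment formula then follows by monotone convergence, and no Sobolev inequality is needed.

Several ideas are borrowed, and all are proved here in full. The form of the moment formula, the rough bound in Lemma 3 and the lower bound follow [1, 2]. The passage from moments to tails is a lemma of König and Mörters [5, Lemma 2.3]. Linearizing a smooth norm along a process is familiar from martingale inequalities and online learning; see Pinelis [8] and Rakhlin and Sridharan [9].

Sections 2–5 prove Theorem 1. Section 6, which is not needed for that proof, adds the following result.

**Theorem 2.** *Theorem 1 also holds with $\zeta_1^*$ in place of $\zeta_1$.*

This is proved in [1, Theorem 1.3] for $\beta=2$ and conjectured there for $\beta<2$. I know of no earlier proof of that case.

### Notation

Let $q\in(1,\infty]$ be the exponent conjugate to $p$. Write $B_r$ for the ball of radius $r$ about $0$, $(\cdot,\cdot)$ for the inner product of $L^2(\mathbb R^d)$, and $\hat w(x)=\int e^{i\lambda\cdot x}w(\lambda)\,d\lambda$. For a random variable $Y\ge0$ put $[Y]_m=(\mathbb EY^m)^{1/m}$. Set
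$$
\kappa=\sigma/\beta,\qquad \alpha=1-\kappa/p\in(0,1),\qquad b_n=e^{\alpha p}(n/e)^p .
$$
By scaling, $\zeta_t$ has the law of $t^{\alpha p}\zeta_1$. We shall deduce Theorem 1 from
$$
\lim_{n\to\infty}\,[\zeta_{\alpha n}]_n/b_n=\rho. \tag{1}
$$

## 2. Moments

Let $L_t(\lambda)=\int_0^te^{i\lambda\cdot X(s)}ds$, and define $L_t^j$ in the same way from $X_j$. Ordering the times and using independent increments gives
$$
M_t(\lambda_1,\dots,\lambda_n):=\mathbb E\prod_{k=1}^nL_t(\lambda_k)
=\sum_{\pi}\int_{\substack{u_1,\dots,u_n\ge0\\ u_1+\dots+u_n\le t}}\ \prod_{k=1}^ne^{-u_k|\lambda_{\pi(1)}+\dots+\lambda_{\pi(k)}|^\beta}\,du, \tag{2}
$$
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. In particular $M_t$ is nonnegative and increasing in $t$. Hence
$$
S:=\int_0^\infty e^{-t}M_t\,dt=\sum_\pi\prod_{k=1}^nQ(\lambda_{\pi(1)}+\dots+\lambda_{\pi(k)}),
\qquad 0\le M_t\le e^tS. \tag{3}
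$$

**The cutoff.** Let $w=v*v$, where $v\ge0$ is a nonzero smooth radial function supported in $B_{1/2}$. Then $w\ge0$ and $\hat w=\hat v^2\ge0$. For a Borel set $A\subset(0,\infty)$ define the nonnegative radial functions
$$
\varphi_A(\lambda)=\int_Aw(\lambda/r)\,r^{\sigma-d-1}dr,\qquad K_A(x)=\int_A\hat w(rx)\,r^{\sigma-1}dr .
$$
Call $A$ a *band* if $A\subset[1/R,R]$ for some $R$. In that case $\varphi_A$ is continuous and supported in $B_R$, and $K_A=\widehat{\varphi_A}$. Every $A$ is an increasing union of bands.

Since $0<\sigma<d$, a change of variables shows that $\varphi_{(0,\infty)}$ and $K_{(0,\infty)}$ are finite positive multiples of $|\lambda|^{\sigma-d}$ and $|x|^{-\sigma}$. Normalize $v$ so that $\varphi_{(0,\infty)}=\varphi$. Then $K_{(0,\infty)}(x)=|x|^{-\sigma}$. Indeed, for a standard Gaussian vector $Z$, the identity $\mathbb EK_A(Z)=\int e^{-|\lambda|^2/2}\varphi_A$ holds for bands and hence for all $A$. In polar coordinates, both $\mathbb E|Z|^{-\sigma}$ and $\int e^{-|\lambda|^2/2}\varphi$ equal $2^{-\sigma/2}\Gamma(\frac{d-\sigma}2)/\Gamma(\frac d2)$.

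Define $\zeta_t^A$ like $\zeta_t$, with $K_A$ in place of $|\cdot|^{-\sigma}$. Thus $\zeta_t=\zeta_t^A+\zeta_t^{A^c}$, where $A^c=(0,\infty)\setminus A$. For a band, Fubini's theorem gives
$$
\zeta_t^A=\int L_t^1(\lambda)\cdots L_t^p(\lambda)\,\varphi_A(\lambda)\,d\lambda. \tag{4}
$$
Put $\delta(A)=\int Q^p\varphi_A$. This is a measure on $(0,\infty)$, and it is finite because $0<\sigma<p\beta$.

**Lemma 3.** *For every Borel set $A\subset(0,\infty)$,*
$$
\mathbb E(\zeta_t^A)^n=\int M_t^p\prod_{k=1}^n\varphi_A(\lambda_k)\,d\lambda_k\ \le\ e^{pt}(n!)^p\,\delta(A)^n. \tag{5}
$$
*In particular, $\limsup_n[\zeta^A_{\alpha n}]_n/b_n\le\delta(A)$.*

*Proof.* By monotone convergence it suffices to prove (5) for bands. The equality then follows from (4) and independence.

The function $Q$ is the characteristic function of $X$ at an independent exponential time of mean one. So $Q^p$ is the characteristic function of some random vector $Y$, and for every $\gamma\in\mathbb R^d$,
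$$
\int Q(\gamma+\lambda)^p\varphi_A(\lambda)\,d\lambda=\mathbb E\big[e^{i\gamma\cdot Y}K_A(Y)\big]\le\mathbb EK_A(Y)=\delta(A).
$$
By (3) and convexity,
$$
M_t^p\le e^{pt}(n!)^{p-1}\sum_\pi\prod_{k=1}^nQ(\lambda_{\pi(1)}+\dots+\lambda_{\pi(k)})^p.
$$
Integrating each term in the order $\lambda_{\pi(n)},\dots,\lambda_{\pi(1)}$ proves (5). The last assertion follows from $(n!)^{1/n}\sim n/e$. ∎

**An operator.** For an even function $h\ge0$ in $L^1(\mathbb R^d)$, let $T_hg=\sqrt Q\,\big(h*(\sqrt Q\,g)\big)$. This is a bounded self-adjoint operator on $L^2(\mathbb R^d)$ with a nonnegative kernel, and
$$
(g,T_hg)=\int h\,H_g. \tag{6}
$$
Taking the partial sums in (3) as new variables, with $\gamma_0=0$, gives
$$
\int S\prod_{k=1}^nh(\lambda_k)\,d\lambda_k=n!\,I_n(h),
\qquad I_n(h):=\int\prod_{k=1}^nh(\gamma_k-\gamma_{k-1})\,Q(\gamma_k)\,d\gamma_k. \tag{7}
$$

## 3. The lower bound in (1)

Let $g\ge0$ be bounded and compactly supported, with $\|g\|_2=1$. Such functions suffice in the definition of $\rho$, by the inequality $|H_g|\le H_{|g|}$ and monotone convergence. The function $H_g$ is bounded, even and compactly supported.

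Let $B$ be a ball about $0$ containing the supports of $g$ and $H_g$. For $\varepsilon>0$, let $f$ be the positive multiple of $(H_g+\varepsilon)^{p-1}1_B$ with norm one in $L^q(\varphi\,d\lambda)$. Put $h=f\varphi\in L^1$.

The equality in (5) and Hölder's inequality give $(\mathbb E\zeta_t^n)^{1/p}\ge\int M_t\prod_kh(\lambda_k)\,d\lambda_k$. Integrate this against $e^{-t}dt$. By scaling and (7),
$$
\Gamma(\alpha n+1)\,(\mathbb E\zeta_1^n)^{1/p}\ge n!\,I_n(h).
$$
Both $\sqrt Q\,h$ and $\sqrt Q$ dominate a positive multiple of $g$. So there is $c_0>0$ such that, for all odd $n$,
$$
I_n(h)=\int\sqrt Q\;T_h^{n-1}(\sqrt Q\,h)\ \ge\ c_0\,(g,T_h^{n-1}g)\ \ge\ c_0\,(g,T_hg)^{n-1}.
$$
The last step is Jensen's inequality for the spectral measure of $g$. Stirling's formula, scaling and (6) now give, along odd $n$,
$$
\liminf_{n\to\infty}\,[\zeta_{\alpha n}]_n/b_n\ge\Big(\int fH_g\,\varphi\Big)^p .
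$$
The same holds along all $n$, because $[\zeta_{\alpha n}]_n$ increases with $n$ and $b_{n+1}/b_n\to1$. As $\varepsilon\to0$, the right side tends to $\int H_g^p\varphi$. Taking the supremum over $g$ proves the lower bound in (1).

Comparison with Lemma 3 shows that $\rho\le\int Q^p\varphi<\infty$. Clearly $\rho>0$.

## 4. The upper bound in (1)

Fix $R>1$ and let $A=[1/R,R]$. Let $\nu$ be the finite symmetric measure $\varphi_A(\lambda)\,d\lambda$, and write
$$
\|y\|=\|y\|_{L^p(\nu)},\qquad \langle f,y\rangle=\int fy\,d\nu.
$$
Call $f:\mathbb R^d\to\mathbb C$ *Hermitian* if $f(-\lambda)=\overline{f(\lambda)}$. The function $L_t$ is Hermitian, and $\langle f,y\rangle$ is real when $f$ and $y$ are Hermitian.

Let $U$ be the set of Hermitian $f$ with $\|f\|_{L^q(\nu)}\le1$. It is invariant under multiplication by $e^{i\lambda\cdot z}$, for any $z\in\mathbb R^d$.

**Lemma 4** (linear functionals). *If $0<\theta<\rho^{-1/p}$, there is $C<\infty$ such that $\mathbb Ee^{\theta\langle f,L_t\rangle}\le Ce^t$ for all $f\in U$ and $t\ge0$.*

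*Proof.* Put $h=|f|\varphi_A$, which is even and supported in $B_R$. Expanding the exponential and using (3) and (7), we get
$$
\mathbb Ee^{\theta\langle f,L_t\rangle}\le e^t\Big(1+\sum_{n\ge1}\theta^nI_n(h)\Big).
$$
We bound the series uniformly in $f$. For $n<p$ we use $I_n(h)\le\|h\|_1^n\le\nu(\mathbb R^d)^{n/p}$.

By (6), Hölder's inequality and $\varphi_A\le\varphi$, we have $|(g,T_hg)|\le\|H_{|g|}\|\le\rho^{1/p}$ whenever $\|g\|_2=1$. So $T_h$ has operator norm at most $\rho^{1/p}$. Also, Young's inequality bounds the $p$-fold convolution of $h$:
$$
\|h^{*p}\|_\infty\le\|h\|_q^p\le\|\varphi_A\|_\infty.
$$
Let $n\ge p$. In the integral (7), all the $\gamma_k$ lie in $B=B_{nR}$. Bound $Q(\gamma_1),\dots,Q(\gamma_{p-1})$ by $1$ and integrate out $\gamma_1,\dots,\gamma_{p-1}$. This produces the factor $h^{*p}(\gamma_p)$, so
$$
I_n(h)\le\|\varphi_A\|_\infty\,(1_B,T_h^{n-p}1_B)\le\|\varphi_A\|_\infty\,|B_R|\,n^d\,\rho^{(n-p)/p}.
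$$
Since $\theta\rho^{1/p}<1$, the lemma follows. ∎

**Lemma 5** (from linear functionals to the norm). *Let $p\ge2$ and $\theta,s>0$, and put $D=\sup_{f\in U}\mathbb Ee^{\theta\langle f,L_s\rangle}$. Then*
$$
\limsup_{t\to\infty}\frac1t\log\mathbb Ee^{\theta\|L_t\|}\le\frac{\log D}{s}.
$$

*Proof.* For a nonzero Hermitian $x\in L^p(\nu)$ let $f_x=\bar x\,|x|^{p-2}/\|x\|^{p-1}\in U$, and let $f_0=0$. The Hessian of $z\mapsto|z|^p$ on $\mathbb C=\mathbb R^2$ has norm $p(p-1)|z|^{p-2}$. So Taylor's formula and Hölder's inequality give, for Hermitian $y$,
$$
\|x+y\|^p\le\|x\|^p+p\|x\|^{p-1}\langle f_x,y\rangle+\tbinom p2(\|x\|+\|y\|)^{p-2}\|y\|^2 .
$$
By convexity, the left side is at least $\|x\|^p+p\|x\|^{p-1}(\|x+y\|-\|x\|)$. Therefore
$$
\|x+y\|\le\|x\|+\langle f_x,y\rangle+\frac{p-1}2\Big(1+\frac{\|y\|}{\|x\|}\Big)^{p-2}\frac{\|y\|^2}{\|x\|}.
$$
Let $\ell=s\,\nu(\mathbb R^d)^{1/p}$ and $\varepsilon>0$. Choose $m$ so large that the last term is at most $\varepsilon$ whenever $\|x\|\ge m$ and $\|y\|\le\ell$. Then for all Hermitian $x,y$ with $\|y\|\le\ell$,
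$$
e^{\theta\|x+y\|}\le e^{\theta\varepsilon}\,e^{\theta\|x\|}\,e^{\theta\langle f_x,y\rangle}+e^{\theta(m+\ell)}. \tag{8}
$$

Apply this with $x=L_{ks}$ and $y=L_{(k+1)s}-L_{ks}$, which satisfies $\|y\|\le\ell$. We have $y(\lambda)=e^{i\lambda\cdot X(ks)}L_s'(\lambda)$, where $L'_s$ is a copy of $L_s$ independent of the path up to time $ks$. Thus
$$
\langle f_x,y\rangle=\langle f_x\,e^{i\lambda\cdot X(ks)},L_s'\rangle.
$$
The function $f_x\,e^{i\lambda\cdot X(ks)}$ belongs to $U$ and is determined by the path up to time $ks$. Given that path, the conditional expectation of $e^{\theta\langle f_x,y\rangle}$ is therefore at most $D$. By (8), the numbers $a_k=\mathbb Ee^{\theta\|L_{ks}\|}$ satisfy
$$
a_{k+1}\le e^{\theta\varepsilon}D\,a_k+e^{\theta(m+\ell)} .
$$
Since $0\in U$, we have $D\ge1$, and so $a_k=O\big((e^{\theta\varepsilon}D)^k\big)$. Finally, $\|L_t\|\le\|L_{ks}\|+\ell$ for $k=\lfloor t/s\rfloor$. Let $t\to\infty$ and then $\varepsilon\to0$. ∎

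**Proof of the upper bound.** Let $0<\theta<\rho^{-1/p}$. Put $N_t=\|L_t\|$ if $p\ge2$. If $p=1$, put $N_t=\langle1,L_t\rangle=\int_0^tK_A(X(s))\,ds\ge0$. In both cases,
$$
\mathbb Ee^{\theta N_t}\le e^{t+o(t)}\qquad(t\to\infty).
$$
For $p=1$ this is Lemma 4. For $p\ge2$, insert $D\le Ce^s$ into Lemma 5 and let $s\to\infty$.

By (4), Hölder's inequality and independence, $[\zeta_t^A]_n\le[N_t]_n^p$. Since $x^n\le(n/(e\theta))^ne^{\theta x}$ for $x\ge0$, we obtain
$$
[\zeta^A_{\alpha n}]_n\le\Big(\frac n{e\theta}\,e^{\alpha+o(1)}\Big)^p=(\theta^{-p}+o(1))\,b_n .
$$
Minkowski's inequality and Lemma 3 now give
$$
\limsup_{n\to\infty}\,[\zeta_{\alpha n}]_n/b_n\le\theta^{-p}+\delta(A^c).
$$
Let $\theta\uparrow\rho^{-1/p}$ and then $R\to\infty$. Since $\delta$ is a finite measure, $\delta(A^c)\to0$. This proves (1). ∎

## 5. From moments to tails

By scaling, (1) says that $[\zeta_1]_n\sim c\,(n/e)^\kappa$, where $c=\rho\,\alpha^{-\alpha p}$. Since $[\zeta_1]_n$ increases with $n$, this also holds as $n\to\infty$ through real values. Hence $W=\kappa(\zeta_1/c)^{1/\kappa}$ satisfies
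$$
\mathbb EW^m=(m/e)^me^{o(m)}\qquad(m\to\infty,\ m\text{ real}).
$$
Markov's inequality gives $\mathbb P(W\ge m)\le e^{-m+o(m)}$.

For the reverse bound, fix $\varepsilon\in(0,1)$. The contributions to $\mathbb EW^m$ of the events $\{W>(1+\varepsilon)m\}$ and $\{W<(1-\varepsilon)m\}$ are at most
$$
(am)^{(1-a)m}\,\mathbb EW^{am}=(ae^{1-a})^m\,e^{o(m)}\,\mathbb EW^m,
$$
with $a=1+\varepsilon$ and $a=1-\varepsilon$ respectively. Both are $o(\mathbb EW^m)$, because $ae^{1-a}<1$ for $a\ne1$. So for large $m$,
$$
\mathbb P\big(W\ge(1-\varepsilon)m\big)\ge\frac{\mathbb EW^m}{2\,((1+\varepsilon)m)^m}=(1+\varepsilon)^{-m}e^{-m+o(m)} .
$$
As $\varepsilon$ is arbitrary, $\log\mathbb P(W\ge m)\sim-m$. Equivalently,
$$
\lim_{u\to\infty}u^{-1/\kappa}\log\mathbb P(\zeta_1\ge u)=-\kappa\,c^{-1/\kappa}=-\kappa\,\alpha^{(p-\kappa)/\kappa}\rho^{-1/\kappa}.
$$
This is Theorem 1. ∎

## 6. Supplement: proof of Theorem 2

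Define $\zeta_t^A(z)$ and $\zeta_t^{A,*}=\sup_z\zeta_t^A(z)$ using the kernel $K_A$. For a band, $\zeta_t^A(z)$ is continuous in $z$. Hence $\zeta_t^*=\lim_{R\to\infty}\zeta_t^{[1/R,R],*}$ is measurable. It dominates $\zeta_t$ and has the same scaling. By the argument of Section 5, it suffices to prove
$$
\limsup_{n\to\infty}\,[\zeta^*_{\alpha n}]_n/b_n\le\rho. \tag{9}
$$

**One band.** We claim that for a band $A\subset(0,r]$ and $n\ge2$,
$$
\mathbb E(\zeta_t^{A,*})^n\le|B_{nr}|\,\|\varphi_A\|_\infty\,(nt)^p\;\mathbb E(\zeta_t^A)^{n-1}. \tag{10}
$$
Let $G$ be the $n$-fold convolution of $\varphi_AL_t^1\cdots L_t^p$ with itself. It is continuous and supported in $B_{nr}$, and $\hat G(-z)=\zeta_t^A(z)^n$ is nonnegative and integrable. Fourier inversion gives $|G|\le G(0)$, so $(\zeta_t^{A,*})^n\le|B_{nr}|\,G(0)$. Moreover,
$$
\mathbb EG(0)=\int_{\lambda_1+\dots+\lambda_n=0}M_t^p\,\prod_{k=1}^n\varphi_A(\lambda_k),
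$$
where any $n-1$ of the $\lambda_k$ may serve as the integration variables.

Integrating out $u_n$ in (2) shows that $M_t\le t\sum_kM_t^{(k)}$, where $M_t^{(k)}$ is the function (2) of the $n-1$ variables other than $\lambda_k$. Thus $M_t^p\le t^pn^{p-1}\sum_k(M_t^{(k)})^p$. In the $k$th term, bound $\varphi_A(\lambda_k)$ by $\|\varphi_A\|_\infty$ and integrate the other variables using the equality in (5). This proves (10).

**Summing over bands.** For fixed $J\ge1$ and $A=[2^{-J},2^J]$, (10) and (1) give
$$
[\zeta_{\alpha n}^{A,*}]_n\le(1+o(1))\,[\zeta_{\alpha n}]_n^{1-1/n}=(\rho+o(1))\,b_n.
$$
Next let $A_j=[2^j,2^{j+1}]$ for $j\in\mathbb Z$, so that $\varphi_{A_j}(\lambda)=2^{j(\sigma-d)}\varphi_{A_0}(2^{-j}\lambda)$. Choose $0<\eta<\sigma$ with $\sigma+\eta<\min\{p\beta,d\}$. Then $Q(\lambda)^p\le|\lambda|^{-(\sigma\pm\eta)}$ for both signs, and a change of variables gives $\delta(A_j)\le C2^{-\eta|j|}$. Here and below, constants do not depend on $j$ or $n$. By (10) and (5),
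$$
\mathbb E(\zeta_{\alpha n}^{A_j,*})^n\le C\,n^{d+2p}\,2^{j\sigma}\,e^{\alpha pn}(n!)^p\,\big(C2^{-\eta|j|}\big)^{n-1}.
$$
Hence $[\zeta_{\alpha n}^{A_j,*}]_n\le C'2^{-\eta|j|/2}\,b_n$ for all $j$ and all $n\ge2(\sigma+\eta)/\eta$.

Since $\zeta_t^*\le\zeta_t^{A,*}+\sum_{|j|\ge J}\zeta_t^{A_j,*}$, Minkowski's inequality bounds the left side of (9) by $\rho+C'\sum_{|j|\ge J}2^{-\eta|j|/2}$. Letting $J\to\infty$ proves (9). ∎

## References

1. R. Bass, X. Chen and J. Rosen, *Large deviations for Riesz potentials of additive processes*, Ann. Inst. Henri Poincaré Probab. Stat. 45 (2009), 626–666. Statements and numbering are quoted from arXiv:0712.2401.
2. X. Chen, *Large deviations and laws of the iterated logarithm for the local times of additive stable processes*, Ann. Probab. 35 (2007), 602–648.
3. X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, American Mathematical Society, 2010.
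4. X. Chen and J. Rosen, *Large deviations and renormalization for Riesz potentials of stable intersection measures*, Stochastic Process. Appl. 120 (2010), 1837–1878.
5. W. König and P. Mörters, *Brownian intersection local times: upper tail asymptotics and thick points*, Ann. Probab. 30 (2002), 1605–1656.
6. C. Mukherjee and S. R. S. Varadhan, *Brownian occupation measures, compactness and large deviations*, Ann. Probab. 44 (2016), 3934–3964.
7. J. Park, *Asymptotics of Brownian occupation measures with unusually large intersections*, arXiv:2604.08127 (2026).
8. I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994), 1679–1706.
9. A. Rakhlin and K. Sridharan, *On equivalence of martingale tail bounds and deterministic regret inequalities*, arXiv:1510.03925 (2015).
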